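\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\ub}{\underline{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Dimension reduction in a model of morphogen transport with glypicans:\\ optimal rate and optimal time of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ma\l ogrosz proved that solutions of the morphogen model of Hufnagel et al., posed on a rectangle of thickness $h$ with a Dirac source on the boundary, converge on bounded time intervals to solutions of a one dimensional system as $h\to0$. We find the exact rate, which is $h^{1+1/p}$ in $L_p$ for $1\le p<\infty$, and the boundary layer responsible for it. For all parameters the convergence persists up to times of order $\log(1/h)$. The estimates are uniform in time if the one dimensional solution tends to a linearly stable steady state, and we give an explicit condition under which all solutions do. In general the logarithmic time scale cannot be improved, because for some positive parameters the unique steady state has a pair of unstable complex eigenvalues. This also answers in the negative Ma\l ogrosz's question whether the steady state is always stable.
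\end{abstract}

\section{Introduction}

Cells of a developing tissue read their position from the concentration of signalling molecules called morphogens \cite{Wol}. Hufnagel, Kreuger, Cohen and Shraiman \cite{Huf} proposed a model for the spreading of the morphogen Wingless in the wing disc of the fruit fly. The morphogen diffuses in a thin layer above the cells, and on their surface it binds to immobile receptors and to glypicans, which transport it further. The model has a two dimensional version \textbf{[HKCS].2D} and a one dimensional version \textbf{[HKCS].1D}.

Both were analysed by Ma\l ogrosz. In \cite{MalI} he showed that \textbf{[HKCS].1D} is well-posed and has exactly one nonnegative steady state. In \cite{MalII} he proved well-posedness of \textbf{[HKCS].2D} and convergence to \textbf{[HKCS].1D} as the thickness $h$ tends to zero. That result, \cite[Theorem 3]{MalII}, concerns a fixed time interval, and its proof gives a rate no better than $h^{\theta}$ with $\theta<1/16$. Convergence of steady states, without a rate, is proved in \cite{MalIII}. We know of no later improvement of these results.

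Since both the transients and the steady states converge, one would expect the reduction to be uniform in time. This is tied to the stability of the steady state. For a related model without glypicans the steady state is globally exponentially stable \cite{KLW}. In \cite[Remark 2]{MalI} the same is expected for \textbf{[HKCS].1D}, but even local stability is left open and a destabilising effect of glypicans is not ruled out.

In this paper we determine the size of the error and the time for which it stays small. It turns out that the steady state can be unstable, and that the reduction is then not uniform in time.

\subsection{The models}

We use the nondimensional form from \cite{MalII}. Let $I=(-1,1)$, $\Omega=I\times(0,1)$ and $h\in(0,1]$. The unknowns $u_1,\dots,u_5$ are the concentrations of free morphogen, morphogen-glypican complexes, free receptors, morphogen-receptor complexes and morphogen-glypican-receptor complexes. Put
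\begin{align*}
f_1(\bs u)&=-(c_1+u_3)u_1+c_2u_2+c_4u_4, & f_4(\bs u)&=u_1u_3-(b_4+c_4)u_4,\\
f_2(\bs u)&=c_1u_1-(b_2+c_2+c_3u_3)u_2+c_5u_5, & f_5(\bs u)&=c_3u_2u_3-(b_5+c_5)u_5,\\
f_3(\bs u)&=-(b_3+u_1+c_3u_2)u_3+c_4u_4+c_5u_5+p_3.
\end{align*}
Model \textbf{[HKCS].2D} is
\begin{subequations}\label{2D}
\begin{align}
\partial_tu_1^h-\partial_{x_1}^2u_1^h-h^{-2}\partial_{x_2}^2u_1^h+b_1u_1^h&=0&&\text{in }\Omega,\\
-h^{-2}\partial_{x_2}u_1^h&=f_1(\bs u^h)+p_1\delta&&\text{on }I\times\{0\},\\
\partial_tu_2^h-d\partial_{x_1}^2u_2^h&=f_2(\bs u^h)&&\text{on }I\times\{0\},\\
\partial_tu_i^h&=f_i(\bs u^h),\quad i=3,4,5,&&\text{on }I\times\{0\},
\end{align}
\end{subequations}
with $\bs u^h(0)=\bs u_0$. Here $\delta$ is the Dirac mass at $x_1=0$. Homogeneous Neumann conditions are imposed on $u_1^h$ on the rest of $\partial\Omega$ and on $u_2^h$ at $x_1=\pm1$.

Model \textbf{[HKCS].1D} is the system on $I$
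\begin{equation}\label{1D}
\begin{gathered}
\partial_tu_1^0-\partial_{x_1}^2u_1^0+b_1u_1^0=f_1(\bs u^0)+p_1\delta,\\
\partial_tu_2^0-d\partial_{x_1}^2u_2^0=f_2(\bs u^0),\qquad \partial_tu_i^0=f_i(\bs u^0),\quad i=3,4,5,
\end{gathered}
\end{equation}
with Neumann conditions for $u_1^0,u_2^0$ and $\bs u^0(0)=(\int_0^1u_{01}\,dx_2,u_{02},\dots,u_{05})$.

Our standing assumptions are those of \cite{MalII}:
\begin{equation}\label{ass}
d,b_i>0,\quad c_i,p_1,p_3\ge0,\quad 0<\theta<\tfrac1{16},\quad
0\le\bs u_0\in W_2^{1+2\theta}(\Omega)\times W^1_2(I)\times L_\infty(I)^3 .
\end{equation}
In the biological model one has in addition $b_4=b_5$.

\subsection{Overview}

In Section \ref{sec:tools} we show that the $x_2$-average of $\bs u^h$ solves \eqref{1D} with one extra forcing term, which we estimate uniformly in time.

Section \ref{sec:rate} concerns the rate. Theorem \ref{T1} gives an expansion of $\bs u^h-\bs u^0$ with an explicit boundary layer and a remainder of order $h^2e^{\kappa t}$. Theorem \ref{T2} shows that the resulting rates are exact.

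Section \ref{sec:long} concerns long times. Let $s$ be the spectral bound of the linearisation of \eqref{1D} at its steady state. By Theorem \ref{T3}, if $s<0$ then the estimates are uniform in time for every solution attracted by the steady state. If $s>0$, there are data for which the reduction holds on $[0,\gamma\log(1/h)]$ when $\gamma<2/s$ and fails when $\gamma>2/s$. Theorem \ref{T4} shows that both signs occur. Its second part is the main new construction.

Several of our tools are borrowed. Splitting a function on a thin domain into its average and a remainder is classical \cite{HR}; see \cite{BK,KS} for recent treatments of thin layers. Diagonal dominance in $L_1$ was used for the stationary problem in \cite{MalI}. Long time error estimates under a linear stability hypothesis were obtained for shadow limits of reaction-diffusion-ODE systems in \cite{KMM}. The amplification of a small error by an unstable mode in logarithmic time is familiar from fluid mechanics \cite{Gre}, and we implement it with the Lyapunov--Perron formula \cite{Hen}.

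\section{Notation}

We write $\n{\cdot}_p$ for the norm of $L_p(I)$, summed over components for vectors, and $\mathcal M$ for the space of finite measures on $\ov I$. The pairing $\langle\cdot,\cdot\rangle$ of measures and functions on $\ov I$ is bilinear. Spaces are complexified in spectral arguments. We put $\ub=\min_ib_i$.

Let $A_0=\partial_{x_1}^2$ on $I$ and $A_h=\partial_{x_1}^2+h^{-2}\partial_{x_2}^2$ on $\Omega$, both with Neumann conditions. The normalised eigenfunctions of $-A_0$ are denoted by $e_i$, and its eigenvalues by $\lambda_i=(i\pi/2)^2$. The spaces $X^r(I)$ and $X^r(\Omega)$ are the domains in $L_2$ of $(1-A_0)^r$ and $(1-A_1)^r$. They coincide with $W^{2r}_2$ for $0\le r<3/4$, and for $r>1/4$ the trace $\Tr$ on $I\times\{0\}$ is bounded from $X^r(\Omega)$ to $L_2(I)$; see \cite[Section 3.3]{MalII}. Its transpose is $\Tr'$. Further,
\[
(Ey)(x_1,x_2)=y(x_1),\qquad Pu=\int_0^1u\,dx_2,\qquad Q=1-EP .
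\]
The operator $\cA=\operatorname{diag}(A_0,dA_0,0,0,0)$ generates an analytic semigroup on $L_1(I)^5$ which is a contraction in each component.

Positive constants $C,c$ may depend on the parameters and on $\bs u_0$, but not on $h$ or $t$.

\section{Analytical tools}\label{sec:tools}

\subsection{Inequalities}

The semigroups $S_1(t)=e^{t(A_0-b_1)}$ and $S_2(t)=e^{t(dA_0-b_2)}$ are positive. Their norms on $L_p(I)$, on $X^r(I)$ and from $\mathcal M$ to $L_1(I)$ are at most $e^{-\ub t}$. The expansion in the functions $e_i$ gives, for $r\ge0$,
\begin{equation}\label{heat}
t^{r+1/4}\n{S_i(t)}_{\mathcal M\to X^r}+t^{r}\n{S_i(t)}_{L_2\to X^r}+t^{1/4}\n{S_i(t)}_{L_2\to L_\infty}\le Ce^{-\ub t/2}.
\end{equation}
Diffusion across the layer is described by
\[
\Theta(\sigma,x_2)=2\sum_{j\ge1}e^{-j^2\pi^2\sigma}\cos(j\pi x_2),\qquad \Theta(\sigma)=\Theta(\sigma,0).
\]
Clearly $|\Theta(\sigma,x_2)|\le\Theta(\sigma)$ and $\Theta(\sigma+\sigma')\le\Theta(\sigma)e^{-\pi^2\sigma'}$. Moreover
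\begin{equation}\label{theta}
2e^{-\pi^2\sigma}\le\Theta(\sigma)\le C(1+\sigma^{-1/2})e^{-\pi^2\sigma},\qquad
\int_0^\infty\Theta(\tau/h^2)\tau^{-\beta}d\tau=C_\beta h^{2-2\beta}\quad(\beta<\tfrac12),
\end{equation}
and for $\beta=0$ the integral equals $h^2/3$.

\begin{lem}\label{L1}
Let $\alpha_1,\dots,\alpha_n>0$ and let $B$ be a bounded measurable real $n\times n$ matrix function with
\begin{equation}\label{col}
\alpha_jB_{jj}+\sum_{i\ne j}\alpha_i|B_{ij}|\le-\omega\alpha_j,\qquad j=1,\dots,n.
\end{equation}
Then the following hold with $C$ depending only on $\alpha$.
\begin{enumerate}
\item Solutions of the ODE $\bs y'=B\bs y+\bs g$ satisfy $|\bs y(t)|\le Ce^{-\omega t}|\bs y(0)|+C\int_0^te^{-\omega(t-\tau)}|\bs g(\tau)|d\tau$.
\item If $n=5$, mild solutions of $\partial_t\bs y=\cA\bs y+B\bs y$ satisfy $\n{\bs y(t)}_1\le Ce^{-\omega t}\n{\bs y(0)}_1$.
\end{enumerate}
\end{lem}

\begin{proof}
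Put $|\bs y|_\alpha=\sum\alpha_i|y_i|$ and take $k$ so large that $B+k$ has a nonnegative diagonal. Then \eqref{col} gives $|(B+k)\bs y|_\alpha\le(k-\omega)|\bs y|_\alpha$. Apply Gronwall's inequality to the Duhamel formula for $e^{kt}\bs y$, in the norm $|\cdot|_\alpha$ for the first claim and $\int_I|\cdot|_\alpha$ for the second.
\end{proof}

\subsection{Known existence results}

Let $m^h=(b_1-A_h)^{-1}(p_1\Tr'\delta)$ and $m^0=(b_1-A_0)^{-1}(p_1\delta)=Pm^h$. By \cite[Theorem 2]{MalII}, system \eqref{2D} has a unique global M-mild solution $\bs u^h$, and this solution is nonnegative. We use only the following consequences of \cite[Definition 1]{MalII}. The solution is continuous in time with values in $X^{1/2-\theta}(\Omega)\times X^{1/2}(I)\times L_2(I)^3$, its last three components are bounded on bounded time intervals, and
\begin{equation}\label{mild}
\begin{gathered}
u_1^h(t)-m^h=e^{t(A_h-b_1)}(u_{01}-m^h)+\int_0^te^{(t-\tau)(A_h-b_1)}\Tr'f_1^h\,d\tau,\\
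u_2^h(t)=e^{tdA_0}u_{02}+\int_0^te^{(t-\tau)dA_0}f_2^h\,d\tau,\qquad u_i^h(t)=u_{0i}+\int_0^tf_i^h\,d\tau\quad(i\ge3),
\end{gathered}
\end{equation}
where $f_i^h=f_i(\Tr u_1^h,u_2^h,\dots,u_5^h)$. In \cite{MalII} the formula for $u_3^h$ is written with the integrating factor $e^{-t\Tr m^h}$, which is equivalent for a.e.\ $x_1$.

By \cite[Theorem 2]{MalI}, system \eqref{1D} has a unique global, nonnegative, bounded solution for continuous nonnegative data. For our data, approximate $u_{03},u_{04},u_{05}$ in $L_1$ by uniformly bounded, nonnegative, continuous functions. The corresponding solutions are uniformly bounded (see the proof of Lemma \ref{L2}). By Gronwall's inequality in $L_1$ they converge to the unique bounded mild solution $\bs u^0$.

For $\re\lambda\ge0$ put
\[
\ell_1(\lambda)=\frac{\lambda+b_4}{\lambda+b_4+c_4},\qquad \ell_2(\lambda)=\frac{c_3(\lambda+b_5)}{\lambda+b_5+c_5}.
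\]
By \cite[Theorem 1]{MalI}, system \eqref{1D} has a unique nonnegative steady state $\bs u^*\in W^1_\infty(I)^5$. It is determined by the Neumann problem
\begin{equation}\label{stat}
\begin{gathered}
-(u_1^*)''+(b_1+c_1+\ell_1(0)u_3^*)u_1^*-c_2u_2^*=p_1\delta,\\
-d(u_2^*)''+(b_2+c_2+\ell_2(0)u_3^*)u_2^*=c_1u_1^*,\\
u_3^*=\frac{p_3}{b_3+\ell_1(0)u_1^*+\ell_2(0)u_2^*},\qquad u_4^*=\frac{u_1^*u_3^*}{b_4+c_4},\qquad u_5^*=\frac{c_3u_2^*u_3^*}{b_5+c_5}.
\end{gathered}
\end{equation}
Let $\mu^*=f_1(\bs u^*)+p_1\delta$. Then $u_1^*=(b_1-A_0)^{-1}\mu^*$ belongs to $X^{1/2+\theta}(I)$ by \eqref{heat}.

\subsection{The averaged system}

Define
\[
\bs v=(Pu_1^h,u_2^h,\dots,u_5^h),\qquad \bs w=\bs v-\bs u^0,\qquad \rho=\Tr Qu_1^h,\qquad \mu=f_1^h+p_1\delta .
\]
Thus $w_i=u_i^h-u_i^0$ for $i\ge2$. Testing \eqref{mild} with the eigenfunctions of $A_h$, we see that the coefficients $u_{1,j}=\int_0^1u_1^h\cos(j\pi x_2)dx_2$, $j\ge0$, satisfy
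\begin{equation}\label{modes}
u_{1,j}(t)=e^{-j^2\pi^2t/h^2}S_1(t)u_{1,j}(0)+\int_0^te^{-j^2\pi^2\tau/h^2}S_1(\tau)\mu(t-\tau)\,d\tau .
\end{equation}
Summation over $j\ge1$ gives
\begin{equation}\label{Q}
Qu_1^h(t)=e^{t(A_h-b_1)}Qu_{01}+\int_0^t\Theta(\tau/h^2,x_2)S_1(\tau)\mu(t-\tau)\,d\tau .
\end{equation}
For $t>0$ the series converges in $X^{1/2-\theta}(\Omega)$, and also in $L_1(I)$ uniformly in $x_2\in[0,1]$. Hence $\rho=\rho_0+\rho_1$, where $\rho_0$ and $\rho_1$ are the two terms of \eqref{Q} at $x_2=0$.

Put $\bs F(\bs u)=(f_1-b_1u_1,f_2,\dots,f_5)$ and $\bs q(y)=(-c_1-y,\,c_1,\,-y,\,y,\,0)$. Each $f_i$ is affine in $u_1$, and $\Tr u_1^h=v_1+\rho$. So \eqref{mild} and \eqref{modes} with $j=0$ show that $\bs v$ is a mild solution of
\begin{equation}\label{avg}
\partial_t\bs v=\cA\bs v+\bs F(\bs v)+(p_1\delta,0,0,0,0)+\rho\,\bs q(v_3).
\end{equation}
For $\rho=0$ this is system \eqref{1D}. The Jacobian of $\bs F$ is
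\[
B(y_1,y_2,y_3)=\begin{pmatrix}
-b_1-c_1-y_3&c_2&-y_1&c_4&0\\
c_1&-b_2-c_2-c_3y_3&-c_3y_2&0&c_5\\
-y_3&-c_3y_3&-b_3-y_1-c_3y_2&c_4&c_5\\
y_3&0&y_1&-b_4-c_4&0\\
0&c_3y_3&c_3y_2&0&-b_5-c_5
\end{pmatrix},
\]
and one has the exact identity $\bs F(\bs v)-\bs F(\bs u)=B(u_1,u_2,v_3)(\bs v-\bs u)$. Therefore
\begin{equation}\label{err}
\partial_t\bs w=\cA\bs w+B(u_1^0,u_2^0,v_3)\bs w+\rho\,\bs q(v_3),\qquad\bs w(0)=0 .
\end{equation}
We denote by $\hat B(y_1,y_2)$ the lower right $3\times3$ block of $B$. For $y_1,y_2\ge0$ it satisfies \eqref{col} with $\alpha_i=1$ and $\omega=\ub$.

\begin{lem}\label{L2}
There is $h_0>0$ such that for all $h\le h_0$ and $t>0$
\begin{gather}
\n{v_1(t)}_{X^{1/2}(I)}+\n{v_2(t)}_{X^{1/2}(I)}+\sum_{i=3}^5\n{v_i(t)}_\infty\le C,\label{bound}\\
\n{\rho_0(t)}_\infty\le Ce^{-\pi^2t/h^2},\qquad\n{\rho_0(t)}_{X^{1/2}(I)}\le C\Theta(t/h^2),\label{rho0}\\
\n{\rho_1(t)}_1\le Ch^2,\qquad\n{\rho_1(t)}_2\le Ch^{3/2}.\label{rho1}
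\end{gather}
Estimate \eqref{bound} also holds for $\bs u^0$.
\end{lem}

\begin{proof}
The coefficients $u_{1,j}(0)$ are bounded in $X^{1/2}(I)\subset L_\infty(I)$. This gives the second estimate in \eqref{rho0}, and also
\begin{equation}\label{init}
\sup_{\ov\Omega}|e^{t(A_h-b_1)}Qu_{01}|\le C\Theta(t/h^2).
\end{equation}
By the maximum principle the left side of \eqref{init} is at most $2\sup u_{01}$. The first estimate in \eqref{rho0} follows, since $\min\{1,\Theta(\sigma)\}\le Ce^{-\pi^2\sigma}$.

Adding equations of \eqref{avg}, in which $\rho$ cancels, and using $\bs v\ge0$ we get
\begin{gather*}
\partial_t(v_3+v_4+v_5)\le p_3-\ub(v_3+v_4+v_5),\\
\frac{d}{dt}\int_I(v_1+v_2+v_4+v_5)\le p_1-\ub\int_I(v_1+v_2+v_4+v_5).
\end{gather*}
So $v_3,v_4,v_5$ are bounded in $L_\infty$ and $v_1,v_2$ are bounded in $L_1$. Consequently
\[
\n{\mu(t)}_{\mathcal M}\le C(1+\n{\rho_1(t)}_1),\qquad \n{\rho_1(t)}_1\le\frac{h^2}3\sup_{\tau\le t}\n{\mu(\tau)}_{\mathcal M}.
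\]
The supremum is finite, so for small $h$ we obtain $\n{\mu(t)}_{\mathcal M}\le C$. Now \eqref{rho1} follows from \eqref{heat} and \eqref{theta}. Finally, the sources $\mu$ and $f_2^h+b_2v_2$ in the Duhamel formulas for $v_1,v_2$ with the semigroups $S_1,S_2$ are bounded in $\mathcal M$. Thus \eqref{heat} with $r=1/2$ yields \eqref{bound}. For $\bs u^0$ the argument is the same with $\rho=0$.
\end{proof}

From now on $h\le h_0$.

\section{The rate of the dimension reduction}\label{sec:rate}

\subsection{Auxiliary functions}

The boundary layer at the source has the profile
\begin{align*}
K_h(x_1,x_2)&=\frac h\pi\sum_{j\ge1}\frac{e^{-j\pi|x_1|/h}\cos(j\pi x_2)}{j}
=-\frac h{2\pi}\log\Big(1-2e^{-\pi|x_1|/h}\cos(\pi x_2)+e^{-2\pi|x_1|/h}\Big),\\
k_h(x_1)&=K_h(x_1,0)=-\frac h\pi\log\big(1-e^{-\pi|x_1|/h}\big).
\end{align*}
We have $|K_h|\le k_h$, $\int_{\mathbb R}k_h=h^2/3$ and $\n{k_h}_p\le C_ph^{1+1/p}$ for $1\le p<\infty$.

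Let $\bs n_1=(-1,1,0)$ and $\bs n_2=(-1,0,1)$. The response of the immobile components to the layer is described by the solution $\bs\psi=(\psi_3,\psi_4,\psi_5)$ of
\begin{equation}\label{psi}
\partial_t\bs\psi=\hat B(u_1^0,u_2^0)\bs\psi+u_3^0\bs n_1,\qquad\bs\psi(0)=0 .
\end{equation}
It does not depend on $h$, and by Lemma \ref{L1} it is bounded on $(0,\infty)\times I$. Finally,
\[
z^h=(u_1^h-m^h)-E(u_1^0-m^0)
\]
is the function by which the error of the first component is measured in \cite{MalII}.

\begin{lem}\label{L3}
For all $t>0$
\[
\n{Qu_1^h(t)-p_1K_h}_{L_\infty(\Omega)}+\n{\rho(t)-p_1k_h}_\infty\le C\big(h^2+\Theta(t/h^2)\big).
\]
\end{lem}

\begin{proof}
We estimate \eqref{Q} for each $x_2\in[0,1]$. The first term is covered by \eqref{init}. By Lemma \ref{L2} we have $|f_1^h|\le C(1+|\rho_1|)$, hence $\n{S_1(\tau)f_1^h}_\infty\le C(1+\tau^{-1/4}h^{3/2})$. By \eqref{theta}, the contribution of $f_1^h$ to the integral is at most $Ch^2$.

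It remains to treat $p_1\delta$. Let $\Gamma_\tau(x_1)=(4\pi\tau)^{-1/2}e^{-x_1^2/4\tau}$. Since $S_1(\tau)\delta=e^{-b_1\tau}\sum_{n\in\mathbb Z}\Gamma_\tau(\cdot-2n)$, we have $|S_1(\tau)\delta-\Gamma_\tau|\le C$ on $I$ for all $\tau>0$. Replacing $S_1(\tau)\delta$ by $\Gamma_\tau$ therefore costs $Ch^2$. The identity $\int_0^\infty e^{-k^2\tau}\Gamma_\tau\,d\tau=e^{-k|x_1|}/(2k)$ with $k=j\pi/h$ gives
\[
\int_0^\infty\Theta(\tau/h^2,x_2)\Gamma_\tau(x_1)\,d\tau=K_h(x_1,x_2),\qquad x_1\ne0 .
\]
The part of this integral over $\tau>t$ is bounded by $\Theta(t/h^2)\int_0^\infty e^{-\pi^2\tau/h^2}\tau^{-1/2}d\tau\le C\Theta(t/h^2)$.
\end{proof}

\subsection{The main results on the rate}

\begin{theo}\label{T1}
Assume \eqref{ass}. There are $h_0,C>0$ and $\kappa\ge0$ such that for all $h\le h_0$ and $t>0$
\begin{subequations}\label{main}
\begin{align}
\n{\bs w(t)}_1+\n{w_1(t)}_\infty+\n{w_2(t)}_{X^{1/2}(I)}&\le Ch^2e^{\kappa t},\label{ma}\\
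\n{u_1^h(t)-Eu_1^0(t)-p_1K_h}_{L_\infty(\Omega)}&\le C\big(h^2e^{\kappa t}+\Theta(t/h^2)\big),\label{mb}\\
\sum_{i=3}^5|u_i^h(t)-u_i^0(t)-p_1k_h\psi_i(t)|&\le C\big(h^2e^{\kappa t}+k_h^2\big)\quad\text{a.e.\ in }I,\label{mc}\\
\n{z^h(t)}_{X^{1/2+\theta}(\Omega)}&\le C\big(h^2e^{\kappa t}+h^{1-2\theta}+(h^2/t)^{2\theta}e^{-t/h^2}\big).\label{md}
\end{align}
\end{subequations}
In particular, for $1\le p<\infty$,
\begin{equation}\label{Lp}
\sum_{i=3}^5\n{u_i^h(t)-u_i^0(t)}_p\le C_p\big(h^{1+1/p}+h^2e^{\kappa t}\big).
\end{equation}
\end{theo}

The result of \cite[Theorem 3]{MalII} is that $t^{2\theta}\n{z^h}_{X^{1/2+\theta}(\Omega)}$, $\n{w_2}_{X^{1/2}(I)}$ and $\sum_{i\ge3}\n{w_i}_p$ tend to zero uniformly on a fixed interval $(0,T)$. By Theorem \ref{T1} they are of order $h^{4\theta}$, $h^2$ and $h^{1+1/p}$ there. Moreover they tend to zero uniformly on $(0,\gamma\log(1/h))$ whenever $\gamma\kappa<2$. The first of the three rates reflects only the initial layer $t\sim h^2$. None of them can be improved.

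\begin{theo}\label{T2}
Assume \eqref{ass} and $p_1>0$. Fix $T>0$ and $1\le p<\infty$. There is $c>0$ such that the following hold for all small $h$.
\begin{enumerate}
\item $\n{u_1^h(T)-Eu_1^0(T)}_{L_p(\Omega)}\ge ch^{1+1/p}$.
\item If $c_1>0$, then $\sup_{t\le T}\n{w_2(t)}_1\ge ch^2$.
\item If $p_3>0$, then $\sup_{t\le T}(\n{w_3(t)}_p+\n{w_4(t)}_p)\ge ch^{1+1/p}$ and $\sup_{t\le T}\n{w_3(t)}_\infty\ge c$.
\item If $Qu_{01}\ne0$, then $\sup_{t\le T}t^{2\theta}\n{z^h(t)}_{X^{1/2+\theta}(\Omega)}\ge ch^{4\theta}$.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{T1}}\label{sec:proofT1}

Put $D(t)=h^2+\sup_{\tau\le t}\n{\bs w(\tau)}_1$. By \eqref{err} and Lemma \ref{L2},
\[
\n{\bs w(t)}_1\le C\int_0^t\n{\bs w(\tau)}_1d\tau+C(1+t)h^2 ,
\]
so $D(t)\le Ch^2e^{\kappa t}$ for some $\kappa$. We now prove \eqref{main} with $D(t)$ in place of $h^2e^{\kappa t}$. This form will be used again in Section \ref{sec:long}.

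\textbf{Step 1 - the diffusing components.}
For $i=1,2$ equation \eqref{err} gives
\[
w_i(t)=\int_0^tS_i(t-\tau)g_i(\tau)\,d\tau+\int_0^tS_i(t-\tau)\big[\rho_0\,q_i(v_3)\big]d\tau,\qquad\n{g_i(\tau)}_1\le CD(\tau).
\]
Since $3/4+\theta<1$, the first integral is bounded by $CD(t)$ in $X^{1/2+\theta}(I)$, by \eqref{heat}. By \eqref{rho0} the second is bounded by $Ch^2$ in $L_\infty$. For $i=2$ it is also bounded by $Ch^2$ in $X^{1/2}(I)$, because $q_2=c_1$ is constant. This proves \eqref{ma}. Estimate \eqref{mb} follows from Lemma \ref{L3}, as $u_1^h-Eu_1^0=Ew_1+Qu_1^h$. In addition,
\begin{equation}\label{w1}
\n{w_1(t)}_{X^{1/2+\theta}(I)}\le CD(t)+C\int_0^t(t-\tau)^{-1/2-\theta}e^{-\pi^2\tau/h^2}d\tau\le C\big(D(t)+h^{1-2\theta}\big).
\end{equation}

\textbf{Step 2 - the immobile components.}
The vector $\hat{\bs w}=(w_3,w_4,w_5)$ solves
\[
\partial_t\hat{\bs w}=\hat B(u_1^0,u_2^0)\hat{\bs w}+v_3(w_1+\rho)\bs n_1+c_3v_3w_2\bs n_2 .
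\]
Lemmas \ref{L1} and \ref{L3} and Step 1 give
\begin{equation}\label{point}
|\hat{\bs w}(t)|\le C\big(\min\{t,1\}\,k_h+D(t)\big)\quad\text{a.e.\ in }I .
\end{equation}
The difference $\hat{\bs w}-p_1k_h\bs\psi$ solves the same linear ODE with the source
\[
\big[v_3(w_1+\rho-p_1k_h)+p_1k_hw_3\big]\bs n_1+c_3v_3w_2\bs n_2 .
\]
Since $w_3$ is bounded, \eqref{point} implies $k_h|w_3|\le k_h^2+w_3^2\le C(k_h^2+D)$. A second application of Lemmas \ref{L1} and \ref{L3} gives \eqref{mc}, and \eqref{Lp} follows from \eqref{point}.

\textbf{Step 3 - the function $z^h$.}
Let $r=1/2+\theta$ and $\nu_{ij}=\lambda_i+j^2\pi^2/h^2$. For $j\ge1$ we have $(1+\lambda_i+j^2\pi^2)^{2r}e^{-\tau\nu_{ij}}\le C\tau^{-2r}$. Hence for $y\in\mathcal M$
\begin{align}
\n{e^{\tau(A_h-b_1)}Q\Tr'y}_{X^r(\Omega)}^2&=2e^{-2b_1\tau}\sum_{i\ge0,\,j\ge1}(1+\lambda_i+j^2\pi^2)^{2r}e^{-2\tau\nu_{ij}}\langle y,e_i\rangle^2\nonumber\\
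&\le C\tau^{-2r}\Theta(\tau/h^2)\n{S_1(\tau/2)y}_2^2 .\label{QTr}
\end{align}
We have $z^h=Ew_1+Q(u_1^h-m^h)$, so by \eqref{mild}
\[
z^h(t)-e^{t(A_h-b_1)}Qu_{01}=Ew_1(t)+\int_0^te^{\tau(A_h-b_1)}Q\Tr'f_1^h(t-\tau)\,d\tau-p_1\int_t^\infty e^{\tau(A_h-b_1)}Q\Tr'\delta\,d\tau .
\]
Apply \eqref{w1} and \eqref{QTr}, together with $\n{f_1^h}_2\le C$, $\n{S_1(\tau/2)\delta}_2\le C\tau^{-1/4}$ and $\Theta(\sigma)^{1/2}\le C\sigma^{-1/4}e^{-2\sigma}$. This yields
\begin{equation}\label{z}
\n{z^h(t)-e^{t(A_h-b_1)}Qu_{01}}_{X^r(\Omega)}\le C\big(D(t)+h^{1-2\theta}+h^{1/2-2\theta}(h^2/t)^{\theta}e^{-2t/h^2}\big).
\end{equation}
As $\n{e^{t(A_h-b_1)}Qu_{01}}_{X^r(\Omega)}\le Ce^{-\pi^2t/h^2}$, we obtain \eqref{md}.\qed

\subsection{Proof of Theorem \ref{T2}}

In this proof constants may depend on $T$ and $p$.

\textbf{Step 1.} On $(h,2h)\times(0,1)$ the $L_p$ norm of $K_h$ equals $ch^{1+1/p}$, while that of the remainder in \eqref{mb} at $t=T$ is $O(h^{2+1/p})$. This proves the first claim.

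\textbf{Step 2.} Let $0<r<1$ and let $\xi\in C_c^\infty(-r,r)$ satisfy $0\le\xi\le1$ and $\xi=1$ near $0$. Test the second equation of \eqref{err} with $\xi$. For $t\le T$ we get
\[
c_1\int_0^t\!\!\int_I\rho\,\xi\le C_\xi\sup_{\tau\le T}\n{w_2(\tau)}_1+C\int_0^t\!\!\int_I\xi\,(|w_1|+|w_3|+|w_5|).
\]
For small $h$ we have $\int k_h\xi\ge h^2/4$. By Lemma \ref{L3}, \eqref{ma} and \eqref{point} it follows that
\[
C_\xi\sup_{\tau\le T}\n{w_2(\tau)}_1\ge h^2\big(c_1p_1t/4-Ct^2-Cr\big),
\]
with $C$ independent of $t,r,\xi$. Choosing first $t$ and then $r$ small proves the second claim.

\textbf{Step 3.} Since $\partial_tu_3^0\ge p_3-Cu_3^0$, there is $c_0>0$ with $\int_0^Tu_3^0\,dt\ge c_0$ a.e.\ in $I$. The equation for $\psi_4$ in \eqref{psi} then gives
\[
c_0\le|\psi_4(T)|+C\int_0^T(|\psi_3|+|\psi_4|)\,dt .
\]
Multiply by $p_1k_h$ and take the $L_p$ norm over $(h,2h)$, where $ch\le k_h\le Ch$. With \eqref{mc} this gives the $L_p$ bound in the third claim.

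The equation for $u_4^h$ shows that $\int_0^Tu_3^h(v_1+\rho)\,dt\le C$. By Lemma \ref{L3}, $k_h\int_0^Tu_3^h\,dt\le C$. Since $k_h(x_1)\to\infty$ as $x_1\to0$, we have $\int_0^T|w_3|\,dt\ge c_0/2$ a.e.\ near $0$. This gives the $L_\infty$ bound.

\textbf{Step 4.} At $t=h^2$ the right side of \eqref{z} tends to zero with $h$. On the other hand, $e^{h^2(A_h-b_1)}$ multiplies the $(i,j)$ Fourier coefficient of $Qu_{01}$ by a factor which tends to $e^{-j^2\pi^2}$. So $\n{z^h(h^2)}_{X^{1/2+\theta}(\Omega)}\ge c$, which proves the last claim.\qed

\section{The dimension reduction on long time intervals}\label{sec:long}

\subsection{The linearisation at the steady state}

On $L_1(I)^5$ define
\[
B^*=B(u_1^*,u_2^*,u_3^*),\qquad L=\cA+B^*,\qquad s=\sup\{\re\lambda:\lambda\in\sigma(L)\}.
\]
The semigroup $e^{tL}$ is analytic, so $\n{e^{tL}}\le C_\omega e^{\omega t}$ for every $\omega>s$.

Let $\re\lambda>0$ and consider the transposed problem $L'\bs\phi=\lambda\bs\phi$ in $L_\infty(I)^5$. Its last two equations are
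\[
\phi_4=\frac{c_4(\phi_1+\phi_3)}{\lambda+b_4+c_4},\qquad\phi_5=\frac{c_5(\phi_2+\phi_3)}{\lambda+b_5+c_5}.
\]
With $\ell_i=\ell_i(\lambda)$ the remaining ones become
\begin{subequations}\label{adj}
\begin{align}
(\lambda+b_1-A_0)\phi_1&=c_1(\phi_2-\phi_1)-\ell_1u_3^*(\phi_1+\phi_3)=:\chi,\label{adj1}\\
(\lambda+b_2-dA_0)\phi_2&=c_2(\phi_1-\phi_2)-\ell_2u_3^*(\phi_2+\phi_3),\label{adj2}\\
0&=(\lambda+b_3)\phi_3+\ell_1u_1^*(\phi_1+\phi_3)+\ell_2u_2^*(\phi_2+\phi_3).\label{adj3}
\end{align}
\end{subequations}
Note that $\chi=\bs q(u_3^*)\cdot\bs\phi$. Taking reciprocals shows that $\re\ell_1>0$, and that $\re\ell_2>0$ unless $\ell_2=0$. So \eqref{adj3} can be solved for $\phi_3$, and $\bs\phi$ and $\chi$ are continuous.

\begin{lem}\label{L4}
The spectrum of $L$ in $\{\re\lambda\ge0\}$ consists of finitely many eigenvalues. A number $\lambda$ with $\re\lambda>0$ belongs to it if and only if \eqref{adj} has a nonzero solution. For every such solution $\chi\not\equiv0$.
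\end{lem}

\begin{proof}
Write $L=L_0+N$, where $L_0$ consists of $\operatorname{diag}(A_0-b_1,dA_0-b_2,0,0,0)$ and the last three columns of $B^*$. Then $L_0$ is block triangular, with diagonal blocks $A_0-b_1$, $dA_0-b_2$ and $\hat B(u_1^*,u_2^*)$. By Lemma \ref{L1} it has no spectrum in $\{\re\lambda>-\ub\}$. The bounded operator $N$ acts only on the first two components, so $N(\lambda-L_0)^{-1}$ is compact. It tends to $0$ as $\lambda\to+\infty$. By the analytic Fredholm theorem, $\lambda-L$ is Fredholm of index zero in this half-plane and invertible outside a discrete set. Since $L$ is sectorial, the first two claims follow.

Suppose that $\chi\equiv0$. Then $\phi_1=0$ by \eqref{adj1}. Put $Z=\lambda+b_3+\ell_1u_1^*$, so that $\re Z>0$. Eliminating $\phi_3$ gives
\[
\Big(\lambda+b_2+c_2+u_3^*\frac{\ell_2Z}{Z+\ell_2u_2^*}-dA_0\Big)\phi_2=0 .
\]
The fraction is either $0$ or $(1/\ell_2+u_2^*/Z)^{-1}$, so its real part is nonnegative. Testing with $\ov{\phi_2}$ gives $\phi_2=0$, and hence $\bs\phi=0$.
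\end{proof}

\subsection{The main results on long times}

For $g\in C_c^\infty(I)$ with $|g|\le u_1^*$ consider the initial datum
\begin{equation}\label{data}
\bs u_0=\big(u_1^*(x_1)+g(x_1)\cos(\pi x_2),\,u_2^*,\dots,u_5^*\big).
\end{equation}
It satisfies \eqref{ass}, and the corresponding solution of \eqref{1D} is $\bs u^0\equiv\bs u^*$.

\begin{theo}\label{T3}
Assume \eqref{ass}.
\begin{enumerate}
\item If $\n{\bs u^0(t)-\bs u^*}_1\to0$ as $t\to\infty$, then Theorem \ref{T1} holds with every $\kappa\ge0$ such that $\kappa>s$. In particular, if $s<0$ it holds with $\kappa=0$.
\item If $s>0$, then there are arbitrarily small $g$ such that for the datum \eqref{data}
\begin{align}
\lim_{h\to0}\ \sup_{t\le\gamma\log(1/h)}\n{\bs w(t)}_1&=0\quad\text{if }0<\gamma<2/s,\nonumber\\
\liminf_{h\to0}\ \sup_{t\le\gamma\log(1/h)}\n{\bs w(t)}_1&>0\quad\text{if }\gamma>2/s.\label{fail}
\end{align}
\end{enumerate}
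\end{theo}

\begin{theo}\label{T4}
\leavevmode
\begin{enumerate}
\item Let $\omega_0=\min\{b_1,b_2/d\}^{1/2}$. Assume \eqref{ass} and
\begin{equation}\label{cond}
2p_1\max\Big\{1,\frac{c_3}d\Big\}\max\Big\{\frac{c_4}{b_4},\frac{c_5}{b_5}\Big\}<b_3\,\omega_0\tanh\omega_0 .
\end{equation}
Then $s<0$. For every initial datum, $\bs u^0(t)\to\bs u^*$ exponentially in $L_1$ and Theorem \ref{T1} holds with $\kappa=0$.
\item There are strictly positive parameters, with $b_4=b_5$, for which $L$ has a pair of nonreal eigenvalues with positive real part. They can be chosen so that the $\liminf$ in \eqref{fail} is positive, for all large $\gamma$, for the datum $\bs u_0=(Eu_1^*,u_2^*,\dots,u_5^*)$.
\end{enumerate}
\end{theo}

Condition \eqref{cond} holds, whatever the other parameters, if binding to receptors is irreversible ($c_4=c_5=0$) or if the source $p_1$ is weak enough. In the second part the reduction fails even though the initial datum is the one dimensional steady state itself.

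\subsection{Proof of Theorem \ref{T3}}

Write \eqref{err} as
\begin{equation}\label{errL}
\partial_t\bs w=L\bs w+\bs G+\rho\,\bs q(v_3),\qquad\bs G=\big(B(u_1^0,u_2^0,v_3)-B^*\big)\bs w .
\end{equation}
In $\bs G$ the factor $v_3-u_3^*=(u_3^0-u_3^*)+w_3$ multiplies only $w_1$ and $w_2$. By \eqref{bound} and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\n y_\infty\le C\n y_1^{1/3}\n y_{W^1_2(I)}^{2/3}
\end{equation}
we therefore have
\begin{equation}\label{G}
\n{\bs G}_1\le C\big(\n{\bs u^0-\bs u^*}_\infty+\n{\bs w}_1^{1/3}\big)\n{\bs w}_1 .
\end{equation}

\textbf{Step 1 - proof of the first claim.}
The difference $\bs y=\bs u^0-\bs u^*$ solves
\begin{equation}\label{y}
\partial_t\bs y=\cA\bs y+B(u_1^*,u_2^*,u_3^0)\bs y .
\end{equation}
By \eqref{GN}, $y_1,y_2\to0$ in $L_\infty$ as $t\to\infty$. Lemma \ref{L1}, applied to the last three equations of \eqref{y}, then shows that $\n{\bs y(t)}_\infty\to0$.

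Fix $\omega\in(s,\kappa)$. By \eqref{G} there are $T_0\ge1$ and $\epsilon_0>0$, independent of $h$, such that
\[
\n{\bs G(t)}_1\le\frac{\kappa-\omega}{2C_\omega}\n{\bs w(t)}_1\quad\text{whenever }t\ge T_0\text{ and }\n{\bs w(t)}_1\le\epsilon_0 .
\]
By Theorem \ref{T1}, $\n{\bs w}_1\le Ch^2<\epsilon_0$ on $[0,T_0]$ for small $h$. Let $T_1\in(T_0,\infty]$ be the first time at which $\n{\bs w}_1=\epsilon_0$. For $T<T_1$ put $W=\sup_{T_0\le t\le T}e^{-\kappa t}\n{\bs w(t)}_1$. We have $\kappa\ge0$, and $\n{\rho(t)}_1\le Ch^2$ for $t\ge1$. So the Duhamel formula for \eqref{errL} started at $T_0$ gives $W\le Ch^2+W/2$.

Thus $\n{\bs w(t)}_1\le Ch^2e^{\kappa t}$ for $t<T_1$. If $T_1<\infty$, then $Ch^2e^{\kappa t}\ge\epsilon_0$ for $t\ge T_1$. Since $\bs w$ is bounded, the estimate extends to these $t$ with a larger $C$. Hence $D(t)\le Ch^2e^{\kappa t}$ for all $t$, and Section \ref{sec:proofT1} gives \eqref{main}.

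\textbf{Step 2 - a criterion for failure.}

\begin{lem}\label{L5}
Let $\re\lambda>0$, let $\bs\phi$ solve \eqref{adj}, and let $\bs u_0$ be given by \eqref{data}. If
\[
\Lambda:=\frac1{\pi^2}\int_Ig\chi+\frac1{3\lambda}\langle\mu^*,\chi\rangle\ne0,
\]
then the $\liminf$ in \eqref{fail} is positive for every $\gamma>2/\re\lambda$.
\end{lem}

\begin{proof}
Choose $\omega\in(2/\gamma,\re\lambda)$ so that no point of $\sigma(L)$ has real part $\omega$. Put $T=(2/\omega)\log(1/h)$, so that $e^{-\omega T}=h^2$. Suppose, to the contrary, that $\epsilon_h:=\sup_{t\le T}\n{\bs w(t)}_1\to0$ along a sequence $h\to0$. By \eqref{G}, $\n{\bs G}_1\le C\epsilon_h^{1/3}\n{\bs w}_1$ on $[0,T]$.

Let $\Pi$ be the spectral projection for the part of $\sigma(L)$ with real part larger than $\omega$. For some $\beta>0$ and all $t\ge0$,
\[
\n{e^{tL}(1-\Pi)}\le Ce^{(\omega-\beta)t},\qquad\n{e^{-tL}\Pi}\le Ce^{-(\omega+\beta)t}.
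\]
For $t\le T$ we have
\[
\bs w(t)=e^{(t-T)L}\Pi\bs w(T)+\int_0^te^{(t-\tau)L}(1-\Pi)(\bs G+\rho\bs q)\,d\tau-\int_t^Te^{(t-\tau)L}\Pi(\bs G+\rho\bs q)\,d\tau .
\]
By Lemma \ref{L2}, $\int_0^\infty e^{-\omega\tau}\n{\rho}_1d\tau\le Ch^2$. So $W=\sup_{t\le T}e^{-\omega t}\n{\bs w(t)}_1$ satisfies $W\le Ch^2+C\epsilon_h^{1/3}W$, and therefore $W\le Ch^2$.

Now pair \eqref{errL} with $\bs\phi$:
\[
e^{-\lambda T}\langle\bs w(T),\bs\phi\rangle=\int_0^Te^{-\lambda\tau}\langle\bs G,\bs\phi\rangle d\tau+\int_0^Te^{-\lambda\tau}\langle\rho,\bs q(v_3)\cdot\bs\phi\rangle d\tau .
\]
Since $\re\lambda>\omega$, the left side is $o(h^2)$ and the first integral is $O(\epsilon_h^{1/3}h^2)$. We reach a contradiction by showing that the last integral equals $h^2(\Lambda+o(1))$.

Fix $t_1\ge1$. The part of the integral over $(t_1,T)$ is at most $Ch^2e^{-t_1\re\lambda}$. On $(0,t_1)$ we make two replacements, using Lemma \ref{L2} and Theorem \ref{T1}. Replacing $\bs q(v_3)\cdot\bs\phi$ by $\chi$ costs $C\int_0^{t_1}\n\rho_2\n{w_3}_2\,d\tau=O(h^3)$. Replacing $\mu$ by $\mu^*$ in the formula for $\rho_1$ costs $Ch^2\int_0^{t_1}(\n{\bs w}_1+\n\rho_1)\,d\tau=O(h^4)$. What remains is
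\[
\int_0^{t_1}e^{-\lambda\tau}\Big(e^{-\pi^2\tau/h^2}\langle g,S_1(\tau)\chi\rangle+\int_0^\tau\Theta(\sigma/h^2)\langle\mu^*,S_1(\sigma)\chi\rangle\,d\sigma\Big)d\tau .
\]
As $\chi$ is continuous, $S_1(\sigma)\chi\to\chi$ uniformly as $\sigma\to0$. So this expression divided by $h^2$ tends to
\[
\frac1{\pi^2}\int_Ig\chi+\frac{1-e^{-\lambda t_1}}{3\lambda}\langle\mu^*,\chi\rangle .
\]
Letting $t_1\to\infty$ completes the proof.
\end{proof}

\textbf{Step 3 - proof of the second claim.}
For $\gamma<2/s$ apply the first claim with $\kappa\in(s,2/\gamma)$.

To prove \eqref{fail}, note first that $p_1>0$. Indeed, otherwise \eqref{cond} holds and $s<0$ by Step 1 of Section \ref{sec:proofT4}, where this is deduced from Lemma \ref{L1} alone. Hence $\min u_1^*>0$ by \eqref{stat} and the maximum principle. By Lemma \ref{L4} there is a solution of \eqref{adj} with $\re\lambda=s$ and $\chi\not\equiv0$. Choose a real $g_0\in C_c^\infty(I)$ with $\int g_0\chi\ne0$. For $g=\epsilon g_0$ the number $\Lambda$ is a nonconstant affine function of $\epsilon$. So for all small $\epsilon>0$ we have $\Lambda\neq0$ and $|g|\le u_1^*$, and Lemma \ref{L5} applies.\qed

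\subsection{Proof of Theorem \ref{T4}}\label{sec:proofT4}

In this section we write $x$ for $x_1$.

\textbf{Step 1 - proof of the first claim.}
By \eqref{stat}, $y=u_1^*+du_2^*$ satisfies $-y''+\omega_0^2y\le p_1\delta$. Comparison with the Green function gives $y\le p_1/(2\omega_0\tanh\omega_0)$. Let $J=\n{u_1^*+c_3u_2^*}_\infty$. Then \eqref{cond} implies $4J\max\{c_4/b_4,c_5/b_5\}<b_3$, so there is $\beta>0$ with
\[
2c_4<\beta b_4,\qquad2c_5<\beta b_5,\qquad2\beta J<b_3 .
\]
Take $\alpha=(1+\beta,1+\beta,1,\beta,\beta)$. For the matrix $B(u_1^*,u_2^*,y_3)$ with any $y_3\ge0$, the five left sides of \eqref{col} are
\[
-(1+\beta)b_1,\quad-(1+\beta)b_2,\quad2\beta(u_1^*+c_3u_2^*)-b_3,\quad2c_4-\beta b_4,\quad2c_5-\beta b_5 .
\]
So \eqref{col} holds with some $\omega>0$. Lemma \ref{L1} with $y_3=u_3^*$ gives $s\le-\omega$. Applied to \eqref{y}, it gives $\n{\bs u^0(t)-\bs u^*}_1\le Ce^{-\omega t}$. The first part of Theorem \ref{T3} now yields $\kappa=0$.

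The remaining steps prove the second claim. We choose a regime in which the receptors are saturated, the morphogen is almost used up at the ends of the interval, and little of it is bound to glypicans. The eigenvalue problem then reduces to a scalar equation, which we study first.

\textbf{Step 2 - a scalar problem.}
Let $\mathbb H=\{\re z>0\}$. For $\epsilon\in(0,1)$ and $z\in\mathbb H$ define
\[
a(x)=\epsilon^2+(1-|x|)^2,\quad V_0=(1-A_0)^{-1}a,\quad\zeta_z=\Big(1-A_0+\frac za\Big)^{-1}1,\quad Y(z)=\int_I\Big(1+\frac{zV_0}{a^2}\Big)\zeta_z .
\]
The inverse exists by the Lax--Milgram lemma. The map $z\mapsto\zeta_z\in C(\ov I)$ is holomorphic, and $\zeta_z\to1$ as $z\to0$. For real $z>0$ we have $\zeta_z>0$ and $Y(z)>0$. Also $c\le V_0\le2$ with $c>0$ independent of $\epsilon$.

\begin{lem}\label{L6}
If $\epsilon$ is small enough, then $Y(z)/z$ is a negative real number for uncountably many $z\in\mathbb H$.
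\end{lem}

\begin{proof}
We estimate $Y$ at two real points, with constants independent of $\epsilon$.

Let $z=3$. Since $a''=2-4\delta$ and $a'(\pm1)=0$, we have $(1-A_0+3/a)a=a+1+4\delta\ge1$. Hence $\zeta_3\le a$ and
\begin{equation}\label{Y3}
Y(3)\le\int_I\Big(a+\frac6a\Big)\le\frac C\epsilon .
\end{equation}

Let $z=3/4$. On $[-\frac12,\frac12]$ we have $z/a\le3$, and $4+\pi^2<14$. So $\cos(\pi x)/14$ is a subsolution there, and $\zeta_z(0)\ge1/14$. On $(0,1)$,
\[
(a^{3/4})''=\tfrac32a^{-1/4}-\tfrac34(1-x)^2a^{-5/4}\ge\tfrac34a^{-1/4}=\frac za\,a^{3/4}.
\]
Thus $y=a^{3/4}/28$ satisfies $y-y''+zy/a\le y\le1$ on $(0,1)$, with $y(0)\le1/14$ and $y'(1)=0$. By comparison and symmetry, $\zeta_z\ge a^{3/4}/28$ on $I$. Therefore
\begin{equation}\label{Y34}
Y(3/4)\ge c\int_Ia^{-5/4}\ge c\,\epsilon^{-3/2}.
\end{equation}

The function $Y(z)/z$ is unbounded near $0$, so it is nonconstant and maps $\mathbb H$ onto an open set. It suffices to show that this set meets $(-\infty,0)$. If it does not, then it also omits $0$, and $\re\sqrt{Y(z)/z}$, with the principal root, is a positive harmonic function on $\mathbb H$. By Harnack's inequality in the half-plane, its value at $3/4$ is at most four times its value at $3$. This means that $Y(3/4)\le4Y(3)$, which contradicts \eqref{Y3} and \eqref{Y34} for small $\epsilon$.
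\end{proof}

Fix such an $\epsilon$ and put
\[
N_0=\int_I\Big(1+\frac2{a^2}\Big),\qquad\Xi(z)=\Big(1+\frac2{a(0)^2}\Big)Y(z)-N_0\Big(1+\frac{zV_0(0)}{a(0)^2}\Big)\zeta_z(0).
\]
As $z\to0$, $\Xi(z)$ tends to $2(1+2/a(0)^2)-N_0$, which is negative because $a$ has a strict maximum at $0$. So $\Xi$ has at most countably many zeros in $\mathbb H$. By Lemma \ref{L6} we can fix $z_0\in\mathbb H$ and a real $M>0$ such that
\begin{equation}\label{z0}
N_0z_0+MY(z_0)=0,\qquad\Xi(z_0)\ne0 .
\end{equation}
Since $Y>0$ on the positive axis, $z_0$ is not real.

\textbf{Step 3 - the parameters and the steady state.}
For small $\eta>0$ set
\begin{equation}\label{par}
d=1,\quad(b_1,\dots,b_5)=(\eta^2,1,\eta^2,\eta^2,\eta^2),\quad(c_1,\dots,c_5)=\Big(M\eta,\eta,\frac1{2\eta},\eta^3,1\Big),\quad p_3=2 .
\end{equation}
The value of $p_1$ is chosen below. We have $\ell_1(0)=1/(1+\eta)$ and $\ell_2(0)=\eta/(2+2\eta^2)$. We look for the steady state in the form $u_1^*=U$, $u_2^*=M\eta V$, $u_3^*=R$, where
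\[
R=\frac2{\eta^2+\ell_1(0)U+M\eta\ell_2(0)V}.
\]
Put $\Phi=(\eta^2+M\eta+\ell_1(0)R)U-M\eta^2V$ and consider, for even $U,V\in C(\ov I)$, the system
\[
U(x)=\epsilon^2+\int_{|x|}^1(y-|x|)\Phi(y)\,dy,\qquad V=(1-A_0)^{-1}\big[U-(\eta+\ell_2(0)R)V\big].
\]
It depends smoothly on $(\eta,U,V)$ near $(0,a,V_0)$. For $\eta=0$ we have $\Phi\equiv2$, so the system reduces to $U=a$, $V=(1-A_0)^{-1}U$. The implicit function theorem gives solutions $(U,V)$ for small $\eta$, which converge uniformly to $(a,V_0)$ as $\eta\to0$. In particular they are positive.

The first equation says that $U'(\pm1)=0$ and $-U''+\Phi=p_1\delta$ with
\[
p_1:=\int_I\Phi .
\]
With this $p_1$ we have solved \eqref{stat}, so we have found the unique steady state. As $\eta\to0$,
\begin{equation}\label{lim}
p_1\to4,\qquad R\to2/a,\qquad f_1(\bs u^*)=\eta^2U-\Phi\to-2\quad\text{uniformly on }\ov I .
\end{equation}

\textbf{Step 4 - an unstable eigenvalue.}
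Let $z$ range over a closed disc in $\mathbb H$ centred at $z_0$, and put $\lambda=\eta z-\eta^2$. For small $\eta$ we have $\re\lambda>0$, and
\[
\lambda+b_1=\lambda+b_3=\eta z,\qquad\ell_1=\frac z{z+\eta^2},\qquad\ell_2=\frac z{2(1+\eta z)} .
\]
Using \eqref{adj3} to eliminate $\ell_1(\phi_1+\phi_3)$, we find that $\chi=-\eta H$, where
\[
H=M(\phi_1-\phi_2)-\frac RU\big[z\phi_3+M\ell_2V(\phi_2+\phi_3)\big].
\]
So \eqref{adj1} becomes $A_0\phi_1=\eta(z\phi_1+H)$. For $y\in C(\ov I)$ let $\mathcal Gy$ be the solution with zero mean of $A_0\mathcal Gy=y-\frac12\int_Iy$. Consider the linear system
\begin{equation}\label{aux}
\begin{aligned}
\phi_1-\eta\,\mathcal G(z\phi_1+H)&=1,\\
\phi_2+(1-A_0)^{-1}\big[\lambda\phi_2+\eta(\phi_2-\phi_1)+\ell_2R(\phi_2+\phi_3)\big]&=0,\\
\eta z\phi_3+\ell_1U(\phi_1+\phi_3)+M\eta\ell_2V(\phi_2+\phi_3)&=0 .
\end{aligned}
\end{equation}
A solution of \eqref{aux} is a nonzero solution of \eqref{adj} provided that
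\[
\Delta_\eta(z):=\int_I(z\phi_1+H)=0 .
\]

The left side of \eqref{aux} defines a bounded operator on $C(\ov I)^3$ which is holomorphic in $z$. As $\eta\to0$ it converges in norm, uniformly on the disc, to
\[
(\phi_1,\phi_2,\phi_3)\mapsto\Big(\phi_1,\ \phi_2+(1-A_0)^{-1}\Big[\frac za(\phi_2+\phi_3)\Big],\ a(\phi_1+\phi_3)\Big).
\]
This operator is invertible: one solves for $\phi_1$, then $\phi_3$, then $\phi_2$. Hence for small $\eta$ system \eqref{aux} has a unique solution, which is holomorphic in $z$ and converges uniformly to $(1,\,1-\zeta_z,\,-1)$. It follows that, uniformly on the disc,
\[
H\to H_z:=\frac{2z}{a^2}+M\Big(1+\frac{zV_0}{a^2}\Big)\zeta_z\ \text{ in }C(\ov I),\qquad\Delta_\eta(z)\to N_0z+MY(z).
\]
The limit vanishes at $z_0$ by \eqref{z0}, and it is not identically zero. By Hurwitz's theorem $\Delta_\eta$ has zeros $z_\eta\to z_0$. By Lemma \ref{L4}, for small $\eta$ the number $\lambda=\eta z_\eta-\eta^2$ is a nonreal eigenvalue of $L$ with positive real part. So is $\ov\lambda$, since $L$ is real.

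\textbf{Step 5 - failure for $g=0$.}
For $g=0$ and the eigenfunction from Step 4 we have $3\lambda\Lambda=-\eta\langle\mu^*,H\rangle$. By \eqref{z0}, $\int_IH_{z_0}=-2z_0$ and $M=-N_0z_0/Y(z_0)$. Together with \eqref{lim} this gives, as $\eta\to0$,
\[
\langle\mu^*,H\rangle\to4H_{z_0}(0)-2\int_IH_{z_0}=4\big(H_{z_0}(0)+z_0\big)=\frac{4z_0\,\Xi(z_0)}{Y(z_0)}\ne0 .
\]
Fix $\eta$ so small that $\Lambda\ne0$. Lemma \ref{L5} then shows that the $\liminf$ in \eqref{fail} is positive for every $\gamma>2/\re\lambda$.\qed

\begin{rem}
The eigenfunction of $L$ associated with $\lambda$ is continuous. By the principle of linearised instability \cite[Section 5.1]{Hen}, $\bs u^*$ is therefore unstable in the sense of Lyapunov in $C(\ov I)^5$. Thus the stability expected in \cite[Remark 2]{MalI} does not hold in general.

The instability persists under small changes of all the parameters. Indeed, the bound in Step 1 and \eqref{stat} give compactness of the steady states in $C(\ov I)^5$, so by uniqueness $\bs u^*$ depends continuously on the parameters. Hence so does $L$, as an operator from its fixed domain to $L_1(I)^5$, and isolated eigenvalues persist under such perturbations \cite[Section IV.3]{Kat}.
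\end{rem}

\begin{rem}
We do not describe the large time behaviour of \eqref{1D} when $s>0$. Nor do we decide whether $s<0$ alone implies that $\bs u^*$ attracts all solutions. When $s=0$ and $\bs u^0(t)\to\bs u^*$, Theorem \ref{T3} gives convergence on $[0,\gamma\log(1/h)]$ for every $\gamma$, but leaves uniformity in time open.
\end{rem}

\end{document}
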